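# Zero Local Thresholds of Spatially Coupled LDPC Codes via Low-Weight Codewords

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given for the theorem of Ram and Cassuto that conventional spatially coupled low-density parity-check (SC-LDPC) protographs have zero local decoding thresholds. The local checks of each sub-block covered by the theorem are nested. Satisfying them one after the other produces a codeword whose weight is bounded independently of the lifting, and such a codeword is erased with probability bounded away from zero. The proof uses neither the density-evolution equations nor a comparison between thresholds of different protographs. It also gives an error floor for every finite lifting and every decoder of the local code.

## I. Introduction

Storage systems need long codes for reliability, but they typically read data in small units. Spatially coupled LDPC codes seem well suited to this setting, since a code block is a chain of sub-blocks (SBs) and each parity check involves only nearby SBs. One may hope to read a single SB and decode it using only the checks that lie inside it. This is called *local decoding*.

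Ram and Cassuto [1, Theorem 1] proved that, for the usual protograph constructions, the threshold of local decoding over the binary erasure channel (BEC) is zero. This theorem is the starting point for their construction of codes with sub-block locality. In this paper, we derive it from a direct construction of low-weight codewords.

### A. Contributions

Section II fixes the notation. In Section III, we prove the full theorem, for both the inner and the end SBs, from one observation: $k$ strictly nested checks on more than $k$ variable nodes leave a codeword of weight at most $2^k$ in every lifting. We then show that the same codeword limits every decoder of the local code over general memoryless channels. The results of [1] on semi-global decoding are separate and are not treated here.

### B. Related Work

The proof in [1] has three steps. It first shows, by density evolution with node-dependent erasure probabilities, that thresholds are monotone under passing to sub-matrices. It then bounds the density-evolution messages of a triangular protograph inductively. Finally, it extracts such a protograph from an end SB by locating a gap in the cutting vector. The identification of triangular structure as the obstruction is due to [1], as is an erasure bound of the form $\epsilon^{2^k}$. We obtain this bound as the probability of erasing one explicit codeword. Our construction applies to the whole local protograph, so no sub-matrix has to be found and no thresholds have to be compared.

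Both of our ingredients are classical. Solving triangular parity checks in order is the substitution encoder of Richardson and Urbanke [2]. Encoding a single nonzero information bit is the usual way to see that codes with sparse generator matrices have low-weight codewords (see MacKay [3]). In a related direction, Pradhan and Thangaraj [4] recursively remove degree-one variable nodes from a protograph to study the decay of its density-evolution messages. Sub-block locality was developed further in [5], [6] and is surveyed in [7]. We are not aware of another proof of the theorem.

## II. Preliminaries

### A. Protographs and Thresholds

A protograph [8] is specified by a binary matrix $A$, whose rows are the check nodes (CNs) and whose columns are the variable nodes (VNs). The *support* of a row is the set of columns in which it has a one. An *$L$-lifting* of $A$ is the parity-check matrix obtained by replacing each one with an $L\times L$ permutation matrix and each zero with the $L\times L$ zero matrix. Row $i$ thus gives $L$ *checks of type $i$*, and column $j$ gives $L$ *bits of type $j$*. These checks and bits are joined by a perfect matching if $A_{i,j}=1$, and are not joined at all if $A_{i,j}=0$.

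Consider a bit of type $v$ in a random $L$-lifting, transmitted over the $\mathrm{BEC}(\epsilon)$. Let $P_\ell(v,\epsilon)$ be the limit, as $L\to\infty$, of the probability that this bit is still erased after $\ell$ iterations of belief propagation (BP). This is the quantity that density evolution computes. The threshold of $A$ is

$$
\epsilon^*(A)=\sup\Big\{\epsilon\in[0,1] : \lim_{\ell\to\infty}P_\ell(v,\epsilon)=0 \text{ for every VN } v\Big\}.
$$

Over the BEC, BP only deduces values that follow from the received bits and the parity checks. Hence, if two codewords agree with the received word, BP leaves erased every bit on which they differ. We need no other property of BP.

### B. SC-LDPC Codes

We use the memory-one setting of [1]. Let $1\le l<r$, so that the $(l,r)$-regular base protograph has positive design rate. Let $B_0,B_1$ be binary $l\times r$ matrices whose sum is the all-ones matrix. For $M>1$, the $(l,r)$-regular SC-LDPC protograph is given by the matrix with $M$ block columns

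$$
H=\begin{pmatrix}
B_0 & & & \\
B_1 & B_0 & & \\
 & B_1 & \ddots & \\
 & & \ddots & B_0\\
 & & & B_1
\end{pmatrix},
\tag{1}
$$

with all-zero rows deleted. We write $(B_0;B_1)$ for $B_0$ stacked above $B_1$.

The partition is a *cutting-vector* partition [9] if there are integers

$$
0\le \xi_1<\xi_2<\cdots<\xi_l\le r
$$

such that row $i$ of $B_0$ has support $\{1,\ldots,\xi_i\}$. Row $i$ of $B_1$ then has support $\{\xi_i+1,\ldots,r\}$. In [1], $\xi_1\ge1$ is assumed. We also allow $\xi_1=0$.

## III. Sub-Blocked SC-LDPC Codes

**Definition 1.** For $1\le m\le M$, SB $m$ consists of the $r$ VNs in block column $m$ of (1), which we number $1,\ldots,r$. A CN is a *local check* (LC) of SB $m$ if all of its neighbors belong to SB $m$. The LCs and VNs of SB $m$ form its *local protograph*, whose threshold is denoted by $\epsilon_m^*$. A lifting of the local protograph defines a *local code*.

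**Example 1.** Let $(l,r)=(3,6)$, $(\xi_1,\xi_2,\xi_3)=(2,4,6)$ and $M=3$, as in the running example of [1]. The supports of the LCs are:

- SB 1: $\{1,2\}\subset\{1,\ldots,4\}\subset\{1,\ldots,6\}$;
- SB 2: $\{1,\ldots,6\}$;
- SB 3: $\{5,6\}\subset\{3,\ldots,6\}\subset\{1,\ldots,6\}$.

In each SB the supports are nested, and there are fewer LCs than VNs.

### A. Zero Local Threshold

The next lemma shows that the two properties seen in Example 1 force a zero threshold.

**Lemma 1.** *Let $A$ be a binary $k\times r$ matrix, $0\le k<r$, whose row supports $S_1,\ldots,S_k$ satisfy*

$$
\emptyset=S_0\subsetneq S_1\subsetneq\cdots\subsetneq S_k .
$$

*Then there is a VN $v$ such that, in every lifting of $A$, every bit of type $v$ equals $1$ in some codeword of weight at most $2^k$. Consequently, $\epsilon^*(A)=0$.*

*Proof.* Choose $p_i\in S_i\setminus S_{i-1}$ for $1\le i\le k$. Since $k<r$, we can also choose a VN $v\notin\{p_1,\ldots,p_k\}$. Fix a lifting and a bit $b$ of type $v$, and start from the word whose only $1$ is at $b$. For $i=1,\ldots,k$ in turn, perform the following step:

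> In every violated check of type $i$, flip the unique bit of type $p_i$.

A flipped bit lies in exactly one check of type $i$. It lies in no check of a smaller type, because $p_i\notin S_{i-1}$. Hence, after step $i$, all checks of types $1,\ldots,i$ are satisfied.

Each violated check contains a $1$, and each bit lies in at most one check of type $i$. The number of flips in step $i$ is therefore at most the current weight, so the step at most doubles the weight. Since $b$ is never flipped, we end with a codeword $z$ of weight at most $2^k$ with $z_b=1$.

Now transmit any codeword $x$ over the $\mathrm{BEC}(\epsilon)$. With probability at least $\epsilon^{2^k}$, the entire support of $z$ is erased. Then $x$ and $x+z$ both agree with the received word and differ at $b$, so BP never recovers $b$. This holds for every lifting, and thus $P_\ell(v,\epsilon)\ge\epsilon^{2^k}>0$ for all $\ell$ and all $\epsilon>0$. ∎

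**Theorem 1** (Ram and Cassuto [1, Theorem 1])**.** *Consider the SC-LDPC protograph (1) with $M>1$ SBs, and suppose that $(B_0;B_1)$ has at most one all-ones row. Then*

$$
\epsilon_m^*=0,\qquad 2\le m\le M-1.
$$

*If, moreover, the partition is a cutting-vector partition, then $\epsilon_1^*=\epsilon_M^*=0$.*

*Proof.* Outside the top and bottom block rows of (1), each CN joins a row of $B_1$ in one SB to the complementary row of $B_0$ in the next. It is local exactly when one of these two rows is all ones. Hence the LCs of SB $m$ are the all-ones rows of $(B_0;B_1)$, together with the other nonzero rows of $B_0$ if $m=1$, or of $B_1$ if $m=M$.

For $2\le m\le M-1$, there is at most one LC, so Lemma 1 applies with $k\le1<r$.

For a cutting-vector partition, each $i\in\{1,\ldots,l\}$ gives exactly one LC in each end SB. Its support is $\{1,\ldots,\xi_i\}$ in SB $1$ and $\{\xi_i+1,\ldots,r\}$ in SB $M$, except that an empty set is replaced by $\{1,\ldots,r\}$. Within either SB, these sets are nested. They are also distinct: the $\xi_i$ are distinct, so a repetition would require $\xi_1=0$ and $\xi_l=r$, which gives two all-ones rows. After sorting the LCs by size, Lemma 1 applies with $k=l<r$. ∎

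**Remark 1.** When $\xi_l=r$, the local protograph of SB $M$ is not just $B_1$, since it also contains the all-ones row of $B_0$ (see SB 3 in Example 1). The proof above includes this check.

**Example 2.** In SB 1 of Example 1, take $v=1$ and $(p_1,p_2,p_3)=(2,4,6)$. Starting from one bit of type $1$, the construction flips one bit of type $2$, at most two bits of type $4$, and at most four bits of type $6$. The local code therefore has minimum distance at most $8$, regardless of the lifting.

### B. Other Decoders and Channels

The codeword in Lemma 1 does not depend on the decoder or on the channel, which gives the following extension. For a binary-input memoryless channel with output densities $w_0$ and $w_1$, let $\theta=\int\min(w_0,w_1)$. We have $\theta=\epsilon$ for the $\mathrm{BEC}(\epsilon)$, and $\theta>0$ for the additive white Gaussian noise channel at every finite signal-to-noise ratio.

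**Corollary 1.** *Let SB $m$ be one for which Theorem 1 gives $\epsilon_m^*=0$. Set $k=1$ if it is an inner SB, and $k=l$ if it is an end SB. Then SB $m$ has a VN $v$ with the following property. For every lifting, if a uniformly chosen codeword of the local code is transmitted, then every estimator of a given bit of type $v$ errs with probability at least $\tfrac12\theta^{2^k}$.*

*Proof.* By the proof of Theorem 1, Lemma 1 applies to SB $m$ with at most $k$ rows. Take $v$ from that lemma. For a bit $b$ of type $v$, let $z$ be a codeword of weight at most $2^k$ with $z_b=1$. Split the local code into pairs $\{x,x+z\}$, and let $f_x$ denote the output density when $x$ is sent.

The two words of a pair differ at $b$, so any estimate of $b$ is wrong for one of them. Their error probabilities therefore sum to at least $\int\min(f_x,f_{x+z})$. The two product densities differ only on the support of $z$, and a minimum of products is at least the product of the minima. Hence this integral is at least $\theta^{2^k}$. Averaging over the pairs gives the bound. ∎
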